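\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}

\title{Gotzmann ideals beyond the squarefree case}
\author{Claude}
\date{Autonomous unpublished manuscript}
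\maketitle

Abstract: We extend the classification of Gotzmann squarefree ideals to a normal form, with optimal bounds, for all Gotzmann ideals of a polynomial ring.

\section{Introduction}

Let $S=\kk[x_1,\dots,x_n]$ and $\mm=(x_1,\dots,x_n)$.

Macaulay \cite{Ma} determined how slowly the Hilbert function of a homogeneous ideal of $S$ can grow. An ideal which meets his bound in every degree is called \emph{Gotzmann}. Lex ideals are the standard examples, and the others have been described only under strong hypotheses.

Murai and Hibi \cite{MH} treat ideals with at most $n$ generators; they call the resulting ideals \emph{canonical critical}. Murai \cite{Mu} treats monomial ideals in three variables. Bonanzinga and Eliahou \cite{BE} and Chau \cite{Ch} study principal Borel ideals. For the parallel problem in $S/(x_1^2,\dots,x_n^2)$, Serra and Vena \cite{SV1} give a recursive criterion. Our starting point is the theorem of Hoefel and Mermin \cite{HM} that the Gotzmann squarefree ideals of $S$ are the ideals
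\begin{equation}\label{shape}
m_1(W_1)+m_1m_2(W_2)+\dots+m_1\cdots m_q(W_q),
\end{equation}
where the squarefree monomials $m_j$ and the sets of variables $W_j$ have pairwise disjoint supports.

In this paper we remove the squarefree hypothesis, and also the monomial one. Every ideal becomes Gotzmann when multiplied by a high power of $\mm$, so a general description has to involve a parameter which detects this. We use the \emph{saturation number}
\[
s=\min\{j\geq 0:\mm^jI^{\sat}\subseteq I\}
\]
and, for monomial ideals, also the largest exponent $e$ in a minimal generator. Squarefree ideals other than $\mm$ have $s=0$ and $e=1$. There are three results.

First, \emph{every Gotzmann monomial ideal has the form \eqref{shape}, with each $W_j$ a set of monomials of degree at most $\min\{2s+1,2e\}$} (Theorem \ref{nested}). For squarefree ideals this gives the list of Hoefel and Mermin.

Second, we characterize all homogeneous Gotzmann ideals degree by degree (Theorems \ref{classify} and \ref{classifyMonomial}). Each component is built from a \emph{core} by the two operations used in \cite{HM}, multiplying by a form and adjoining a variable, and then by adding points. The existence of such a description follows easily from Gotzmann's theorems. What we prove is that \emph{the core has size at most $s+1$, and at most $e$ in the monomial case}, regardless of $n$ and of the degree. The size is the Gotzmann number of a general hyperplane section, which for a curve is the degree. We list the cores when $s\leq1$ or $e\leq2$, so the classification is explicit in those cases. We do not list the larger cores; every core occurs once $s$ is large.

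Third, \emph{every Gotzmann ideal becomes canonical critical, or the unit ideal, when its primary components of dimension at most $\log_2\log_2(s+2)+O(1)$ are discarded}. Theorem \ref{loglog} gives the exact threshold in terms of a sequence $2,3,5,11,47,\dots$. This sequence, and a doubly logarithmic bound, were found by Serra and Vena \cite{SV2} for the Kruskal--Katona theorem.

Examples show that all three bounds are optimal. The last two rest on a strengthening of Gotzmann's regularity theorem (Theorem \ref{coreReg}).

Section 2 fixes notation and develops a way of estimating Gotzmann numbers, based on the cone decompositions of Dub\'e \cite{Du}. Section 3 deals with homogeneous ideals, and Section 4 with monomial ideals.

\section{Background and Notation}

We assume that $n\geq2$ and that $\kk$ is algebraically closed, of any characteristic. The results on monomial ideals hold over every field, by extension of scalars. Ideals are homogeneous, and ``generator'' means minimal generator. The letter $I$ always denotes a nonzero proper ideal. We write $|V|$ for the dimension of a vector space or the cardinality of a set or list. A \emph{general} linear form is one which avoids the associated primes, other than $\mm$, of finitely many modules given by the context.

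The dimension of a primary ideal is the Krull dimension of its quotient ring. Let $J^{[k]}$ be the intersection of the primary components of $J$ of dimension at least $k$, or $S$ if there are none. Thus $J^{[k]}/J$ is the largest submodule of $S/J$ of dimension less than $k$, and $J^{[1]}=J^{\sat}$. We say that $J$ \emph{has no points} if $J=J^{[2]}$. The Hilbert polynomial of $S/J$ is written $P_J$.

A subspace $V\subseteq S_d$ is \emph{Gotzmann} if $|\mm_1V|$ is as small as possible given $|V|$. An ideal is Gotzmann if all its graded components are.

\begin{definition}
A \emph{piece} is a pair $(\delta,k)$ of integers, with \emph{degree} $\delta\geq0$ and \emph{dimension} $k\geq1$. Its polynomial is $\binom{t-\delta+k-1}{k-1}$. The polynomial of a finite unordered list $\cD$ of pieces is the sum of the polynomials of its members. We write $\cD[a]$ for the list with all degrees raised by $a$.

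The list is \emph{standard} if, along with each $(\delta,k)$ with $\delta>0$, it contains some $(\delta-1,k')$ with $k'\geq k$. A standard list is \emph{exact} if its degrees are distinct. An exact list therefore has the form $(0,k_0),\dots,(G-1,k_{G-1})$ with $k_0\geq\dots\geq k_{G-1}$.
\end{definition}

In this language the classical theorems read as follows; see \cite{Go} and \cite[Sections 4.2 and 4.3]{BH}.

\begin{theorem}[Macaulay, Gotzmann]\label{classical}\
\begin{itemize}
\item[(i)] For every ideal $J$, there is a unique exact list $\cE(J)$ with polynomial $P_J$. If $J$ is nonzero and saturated, then $\reg J\leq|\cE(J)|$.
\item[(ii)] Let $V\subseteq S_d$ with $d\geq1$. There is a unique exact list of length at most $d$ whose polynomial $P$ satisfies $P(d)=|S_d/V|$. The space $V$ is Gotzmann if and only if $|S_{d+1}/\mm_1V|=P(d+1)$. In that case the Hilbert function of $S/(V)$ equals $P$ in all degrees at least $d$, and the ideal $(V)$ is Gotzmann.
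\end{itemize}
\end{theorem}

\begin{definition}
The \emph{Gotzmann number} of $J$ is $G(J)=|\cE(J)|$. The \emph{size} $b(J)$ is the number of pieces of $\cE(J)$ of dimension at least two. The \emph{defect} of a nonzero saturated ideal is $\df J=G(J)-\reg J\geq0$. All three numbers are zero for $J=S$.
\end{definition}

Taking first differences shows that $b(J)=G(J+(h))$ for a general linear form $h$. If $b(J)=1$, then $P_J$ differs by a constant from the Hilbert polynomial of a linear space of positive dimension, so $J^{[2]}$ is a prime generated by linear forms.

We record a well-known reformulation of Theorem \ref{classical}.

\begin{proposition}\label{truncation}
A nonzero space $V\subseteq S_d$, $d\geq 1$, is Gotzmann if and only if $V=J_d$ for a saturated ideal $J$ with $G(J)\leq d$. In that case $J$ and $(V)$ agree in all degrees at least $d$.
\end{proposition}
\begin{proof}
If $J$ is saturated and $G(J)\leq d$, then $\reg J\leq d$. So $J$ is generated in degrees at most $d$, and $|(S/J)_j|=P_J(j)$ for $j\geq d$. Hence $J_d$ is Gotzmann. Conversely, if $V$ is Gotzmann, then $J=(V)^{\sat}$ has $G(J)\leq d$ and $|(S/J)_d|=P_J(d)=|S_d/V|$, so $V=J_d$.
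\end{proof}

Suppose that a standard list contains two pieces $(\delta,k)$ and $(\delta,k')$ with $k\leq k'$. To \emph{move} the first is to replace it by $(\delta+1,k)$ and, if $k>1$, to create a new piece $(\delta,k-1)$. This is a numerical form of Dub\'e's procedure \cite{Du}. Related decompositions are applied to Gotzmann's regularity theorem in \cite{MS} and \cite{Na2}.

\begin{lemma}\label{moves}
A standard list $\cD$ with polynomial $P_J$ is turned into $\cE(J)$ by finitely many moves. In particular, $\cE(J)$ has at least as many pieces of each dimension as $\cD$.
\end{lemma}
\begin{proof}
A move preserves the polynomial, by Pascal's identity. The list stays standard because $(\delta,k')$ remains in it. In a standard list, the degree of a piece of dimension $k$ is less than the number of pieces of dimension at least $k$. By descending induction on $k$, only finitely many pieces of dimension $k$ are ever created, and each moves finitely often. When no move is available, the list is exact.
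\end{proof}

\begin{notation}\label{hamilton}
Let $\eta_k$ be the length of the exact list obtained from $(0,k),(0,k)$. This is the Gotzmann number of two disjoint linear spaces of projective dimension $k-1$. The first values are
\[
\eta_1,\eta_2,\ldots=2,\ 3,\ 5,\ 11,\ 47,\ 923,\ \ldots,
\]
known as Hamilton's numbers; see \cite{SV2}.

The growth is doubly exponential. Indeed, put $a_k=\eta_{k+1}-\eta_k$. The exact list for $k+2$ has $\eta_k$ pieces of dimension at least three, $a_k$ of dimension two, and $a_{k+1}$ of dimension one. Those of dimension two are created in degrees below $\eta_k$ and finish in degrees $\eta_k,\dots,\eta_k+a_k-1$. Each of their moves creates a piece of dimension one, so $a_{k+1}\geq\binom{a_k+1}{2}$.
\end{notation}

\begin{lemma}\label{cut}
Let $J$ be saturated, and let $\ell\neq0$ be a linear form in a minimal prime of $J$ of maximal dimension. Put $A=J+(\ell)$ and $B=J:\ell$. Then $\cE(A)\cup\cE(B)[1]$ is a standard list with polynomial $P_J$, and
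\[
G(J)\geq G(A)+G(B),\qquad \reg J\leq\max\{G(A),G(B)+1\}.
\]
\end{lemma}
\begin{proof}
The sequence $0\to(S/B)(-1)\to S/J\to S/A\to0$ gives the polynomial. The list is standard because the piece of degree zero in $\cE(A)$ has dimension $\dim S/J\geq\dim S/B$. Lemma \ref{moves} gives the first inequality. Since $H^0_\mm(S/J)=0$, the local cohomology sequence gives $\reg J\leq\max\{\reg A^{\sat},\reg B+1\}$, which implies the second.
\end{proof}

Let $J\subseteq N$ be nonzero saturated ideals. We say that $J$ is obtained from $N$ by \emph{adding $p$ points} if $P_J=P_N+p$. The points may be isolated or embedded.

\begin{lemma}\label{points}
If $J$ is obtained from $N$ by adding $p$ points, then $G(J)=G(N)+p$, $\df J\geq\df N$, and $|(N/J)_d|\leq p$ for all $d$.
\end{lemma}
\begin{proof}
The list $\cE(J)$ is $\cE(N)$ followed by $p$ pieces of dimension one. If $p=0$ then $J=N$. Otherwise $T=N/J$ is Cohen--Macaulay of dimension one, so $|T_d|\leq p$, and $T/hT$ has length $p$ for general $h$. As $T/hT$ is generated in degrees at most $\reg N$, it vanishes from degree $\reg N+p$ on. Thus $\reg T\leq\reg N+p-1$, and so $\reg J\leq\reg N+p$.
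\end{proof}

\section{Gotzmann Ideals of the Polynomial Ring}

\subsection{Supernovas and Cores}

We borrow the word ``supernova'' from \cite{HM} and widen its meaning.

\begin{definition}\label{supernova}
A \emph{core} is a proper ideal of a polynomial ring which has height at least two, has no points, and contains no nonzero linear form.

Let $y_1,\dots,y_n$ be a basis of $S_1$ and let $0\leq r\leq n-3$. For $1\leq i\leq r+1$, let $f_i\in\kk[y_i,\dots,y_n]$ be a nonzero form, possibly constant. Let $K\subseteq\kk[y_{r+1},\dots,y_n]$ be a core or the unit ideal. We call
\[
N=(f_1y_1,\ f_1f_2y_2,\ \dots,\ f_1\cdots f_ry_r)+f_1\cdots f_{r+1}K
\]
a \emph{supernova} with core $K$ and \emph{weight} $\deg(f_1\cdots f_{r+1})$. If $K$ is the unit ideal, we say that $N$ has \emph{trivial core}. We count $S$ as a supernova of weight zero with trivial core, also when $n=2$. A \emph{monomial supernova} is one in which the $y_i$ are the variables, the $f_i$ are monomials, and $K$ is monomial.
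\end{definition}

A core needs at least four variables and has size at least two. The proper supernovas with trivial core are canonical critical ideals in the sense of \cite{MH}, up to a change of coordinates.

\begin{lemma}\label{peel}
A nonzero ideal $N$ has no points if and only if it is a supernova. If such an $N$ is monomial, it is a monomial supernova. If $N$ has core $K$ and weight $\omega$, then
\[
G(N)=\omega+G(K)\qquad\text{and}\qquad\df N=\df K.
\]
If the core is trivial, then $H^1_\mm(S/N)=0$.
\end{lemma}
\begin{proof}
A supernova is built from $K$ by two operations. The first, $J\mapsto(y)+J$ for a new variable $y$, does not change the quotient ring. The second is $J\mapsto fJ$, where $f$ is a form of degree $a$ in a polynomial ring $Q$ in $m\geq3$ variables. It raises the regularity by $a$. The sequence
\[
0\to(Q/J)(-a)\to Q/fJ\to Q/(f)\to0
\]
shows that $\cE(fJ)$ consists of $(0,m-1),\dots,(a-1,m-1)$ and $\cE(J)[a]$. It also shows that the absence of points and the vanishing of $H^1_\mm$ are preserved.

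Conversely, let $N\neq S$ have no points, so that $n\geq3$. Write $N=f_1A$, where $f_1$ is the greatest common divisor of the generators. Then $A=N:f_1$ has no points. If $A$ is neither a core nor the unit ideal, it contains a linear form $y_1$. Then $A=(y_1)+BS$ for a nonzero proper ideal $B\subseteq\kk[y_2,\dots,y_n]$ with no points, and we induct on $n$. All choices can be made monomial when $N$ is.
\end{proof}

We will show that a core of large size has large defect. Call a standard list a \emph{model} for a nonzero proper saturated ideal $J$ if it has polynomial $P_J$ and contains a piece of degree at least $\reg J-1$. Moves take models to models.

\begin{lemma}\label{collision}
Suppose that a model for $J$ contains two pieces of the same degree $\delta$, both of dimension at least $k$. Then $\df J\geq\eta_k-1$. If $k\geq2$, then also $\df J\geq b(J)-\delta$.
\end{lemma}
\begin{proof}
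By moving the piece of smaller dimension, then the piece this creates, and so on, we may assume that one of the two pieces is $(\delta,k)$. Call the resulting model $\cD$. Every degree below $\reg J$ occurs in $\cD$ and some degree is repeated, so $|\cD|\geq\reg J+1$.

When $(0,k),(0,k)$ is made exact, one of the two pieces never moves. So the same moves, with degrees raised by $\delta$, can be performed in $\cD$. They create $\eta_k-2$ pieces. Hence $G(J)\geq|\cD|+\eta_k-2\geq\reg J+\eta_k-1$.

For the second claim we may take $k=2$. Let $\cD$ have $q$ pieces of dimension one, so that $\reg J+1\leq|\cD|\leq b(J)+q$. Remove these pieces and $(\delta,2)$. What remains is standard; make it exact, and let $c>\delta$ be the number of its pieces of dimension at least two. The polynomial of $(\delta,2)$ exceeds that of $(c,2)$ by $c-\delta$. Restoring the removed pieces, we find that $b(J)=c+1$ and $G(J)\geq b(J)+q+c-\delta$. Thus $\df J\geq c+1-\delta$.
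\end{proof}

Hyperplane sections supply a model. Let $\cS(S)$ be the empty list. For a nonzero proper saturated ideal $J$, choose a general linear form $h$ and put
\[
J'=(J+(h))^{\sat},\qquad E=J'/(J+(h)).
\]
Let $\cS(J)$ consist of the pieces of $\cS(J')$ with their dimensions raised by one, together with $|E_\delta|$ copies of $(\delta,1)$ for each $\delta$.

\begin{lemma}\label{sections}
The list $\cS(J)$ is standard, its largest degree is $\reg J-1$, and the Hilbert series of $S/J$ is $\sum_{(\delta,k)\in\cS(J)}t^\delta/(1-t)^k$. In particular $\cS(J)$ is a model for $J$, and it is exact if and only if $\df J=0$.
\end{lemma}
\begin{proof}
We induct on $\dim S/J$. The formula for the series holds because $h$ is a nonzerodivisor on $S/J$. For the same reason $\reg S/J=\reg S/(J+(h))$, which is the larger of $\reg S/J'$ and the top degree of $E$. This gives the largest degree.

Only the pieces of dimension one need to be checked for standardness. If $\delta>0$ and $E_\delta\neq0=E_{\delta-1}$, then $J'$ has a generator of degree $\delta$. So $\reg J'\geq\delta$, and $\cS(J')$ has a piece of degree $\delta-1$.

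If $\cS(J)$ is exact, its length is $\reg J$. If not, Lemma \ref{collision} gives $\df J\geq\eta_1-1=1$.
\end{proof}

\begin{theorem}\label{coreReg}
Every core $K\subseteq S$ satisfies $\reg K\leq G(K)-b(K)+1$. Equivalently, $\df K\geq b(K)-1$.
\end{theorem}
\begin{proof}
Let $K'=(K+(h))^{\sat}$ as above. Suppose first that the only linear forms in $K'$ are the multiples of $h$, so that $|(S/K')_1|=n-1$. By Lemma \ref{sections}, $\cS(K')$ has exactly one piece of degree zero. Its dimension is $\dim S/K'\leq n-3$, so the formula for the Hilbert series forces at least two pieces of degree one. Hence $\cS(K)$ has two pieces of degree one and dimension at least two, and Lemma \ref{collision} applies.

Now suppose that $K'$ contains a linear form $\ell\notin\kk h$. Let $\pp$ be a minimal prime of $K$ of maximal dimension. Since $\ell\in(\pp+(h))^{\sat}$, the quotient $\ell/h$ is a regular function on the projective variety defined by $\pp$, and so is constant. After subtracting a multiple of $h$ from $\ell$, we may assume that $\ell\in\pp$.

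Put $A=K+(\ell)$ and $B=K:\ell$. By Lemma \ref{cut}, $\cD=\cE(A)\cup\cE(B)[1]$ is a model for $K$. The ideal $B$ is proper and its associated primes are among those of $K$, so $b(B)\geq1$. If $b(A)\geq2$, then $\cD$ has two pieces of degree one and dimension at least two, and Lemma \ref{collision} applies again.

There remains the case $b(A)=1$. Then $\pp=A^{[2]}$ is generated by linear forms, and $\pp/A$ has the constant Hilbert polynomial $G(A)-1$. The module $(\pp+(h))/(A+(h))$ is a quotient of $\pp/A$, and the saturation of $A+(h)$ is $K'$. Since $G(\pp+(h))=1$, it follows that
\[
b(K)=G(K')\leq G(A).
\]
Moreover, the pieces of $\cD$ of dimension at least two already form an exact list, so $b(K)=b(B)+1\leq G(B)+1$. The two inequalities of Lemma \ref{cut} now give
\[
\df K\geq\min\{G(B),\,G(A)-1\}\geq b(K)-1.\qedhere
\]
\end{proof}

For a curve of degree $a$ and arithmetic genus $g$, the theorem says that $\reg K\leq\binom{a-1}{2}-g+1$. Bounds of this kind for curves come from the work of Martin-Deschamps and Perrin \cite{MP} and of Nagel \cite{Na1} on Hartshorne--Rao modules. In higher dimension, Ahn, Geramita, and Shin \cite{AGS} found restrictions on $\cE(K)$ when $K$ is radical and equidimensional.

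\begin{proposition}\label{smallCores}
In suitable coordinates, a core $K\subseteq S$ with $\df K\leq1$ is one of the following:
\begin{itemize}
\item[(i)] $(y_1,y_2)(y_3,\dots,y_n)$, with $G(K)=3$;
\item[(ii)] $(y_1,y_2)(y_1,\dots,y_{n-2})+(y_1g_2-y_2g_1)$, where $g_1,g_2\in\kk[y_{n-1},y_n]$ are coprime forms of degree $a\geq1$, with $G(K)=a+2$.
\end{itemize}
For $n\geq4$, all these ideals are cores. If $K$ is monomial, then it is of type (i) and the $y_i$ may be taken to be the variables.
\end{proposition}
\begin{proof}
By Theorem \ref{coreReg}, $b(K)=2$. A standard list with two pieces of degree one and dimension at least two has three pieces of dimension at least two. So we are in the last case of the preceding proof. Thus $\pp$ is generated by linear forms and $P_{K'}=P_{\pp+(h)}+1$. It follows that $M=\pp/K$ has Hilbert polynomial $t+a$ for some $a$, and that $G(K)=a+2$.

Since $K$ has no points, $M$ has a single associated prime $\qq$, which defines a line, and $M$ embeds in the module $M_\qq$ of length one. So $M$ is torsion-free of rank one over $S/\qq$.

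If $\pp\not\subseteq\qq$, then $K_\qq=\qq_\qq$, and so $K=\pp\cap\qq$. As $K$ contains no linear form, $\pp$ has height two and we obtain (i), with $a=1$.

Otherwise, write $\pp=(y_1,\dots,y_c)$ and $\qq=(y_1,\dots,y_{n-2})$. Up to a shift, $M$ is an ideal $(g_1,\dots,g_c)$ of $\kk[y_{n-1},y_n]$, where $g_i$ is the image of $y_i$ and the $g_i$ have no common factor. The $g_i$ have degree $a$, and they are linearly independent because $K$ contains no linear form. By the Hilbert--Burch theorem, their syzygies have a basis of $c-1$ elements whose entries have positive degrees adding up to $a$. Hence $\reg M\leq a-c+2$ and $\reg K\leq a-c+3$, so $\df K\geq c-1$. Thus $c=2$, which gives (ii).

Conversely, in both types $(y_1,y_2)/K$ is torsion-free over the coordinate ring of a line, so $K$ has no points and is a core. If $K$ is monomial, so are $\pp$ and $\qq$, and we may choose the $y_i$ to be variables. Type (ii) is then impossible, because $y_1g_2\notin K$.
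\end{proof}

\subsection{The Classification}

\begin{notation}\label{step}
Let $I$ be a Gotzmann ideal with a generator of degree $d$. Let $J$ and $J^-$ be the saturations of the ideals generated by $I_d$ and by $I_{d-1}$, so that $J^-\subseteq J\subseteq I^{\sat}$. By Proposition \ref{truncation}, $I_d=J_d$ and $G(J)\leq d$, while either $J^-=0$ or $G(J^-)\leq d-1$. The ideal $J^-$ contains every element of $I$ of degree less than $d$ and, by the same proposition, no generator of $I$ of degree at least $d$. In particular $J^-\neq J$. If $d$ is the largest degree of a generator, then $J=I^{\sat}$.
\end{notation}

\begin{lemma}\label{satDefect}
In the setting of Notation \ref{step}, let $s$ be the saturation number of $I$. Then every form in $I^{\sat}\smallsetminus J^-$ has degree at least $d-s$, and $\df J\leq s$.
\end{lemma}
\begin{proof}
If $v\in I^{\sat}$ has degree $j<d-s$, then $vS_{d-1-j}\subseteq I_{d-1}$, so $v\in J^-$. Some generator of $J$ lies outside $J^-$, so $\reg J\geq d-s\geq G(J)-s$.
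\end{proof}

\begin{theorem}\label{classify}
Let $I$ be an ideal with saturation number $s$. Then $I$ is Gotzmann if and only if, for every degree $d$ of a generator, $I_d=J_d$ for an ideal $J$ obtained by adding $p$ points to a supernova of weight $\omega$ with core $K$, where
\[
\omega+G(K)+p\leq d\qquad\text{and}\qquad b(K)\leq s+1.
\]
\end{theorem}
\begin{proof}
For such an ideal $J$ we have $G(J)=\omega+G(K)+p$, by Lemmas \ref{points} and \ref{peel}. So if the condition holds, Proposition \ref{truncation} shows that $I$ is Gotzmann in the degrees of its generators. Theorem \ref{classical}(ii) covers the other degrees.

Conversely, let $I$ be Gotzmann and take $J$ as in Notation \ref{step}. It is obtained by adding points to $J^{[2]}$, which is a supernova by Lemma \ref{peel}, and $G(J)\leq d$. By Theorem \ref{coreReg} and Lemmas \ref{peel}, \ref{points}, and \ref{satDefect},
\begin{equation}\label{chain}
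b(K)-1\leq\df K=\df J^{[2]}\leq\df J\leq s.
\end{equation}
This is the required bound.
\end{proof}

Combining \eqref{chain} with Proposition \ref{smallCores} makes the first cases explicit.

\begin{corollary}
If $s=0$, the cores in Theorem \ref{classify} are trivial. If $s=1$, the condition on $b(K)$ may be replaced by the condition that $K$ is trivial or is one of the ideals of Proposition \ref{smallCores}, formed in $\kk[y_{r+1},\dots,y_n]$.
\end{corollary}

\begin{example}\label{sharpCore}
The bound $s+1$ is attained for every $s\geq1$. For $k\geq2$, let $S=\kk[w,x,y_1,\dots,y_k]$ and $f=y_1\cdots y_k$. Then
\[
K=x(y_1,\dots,y_k)+(f)=(x,f)\cap(y_1,\dots,y_k)
\]
is a core. As a vector space, $S/K$ is the sum of $\kk[w,y_1,\dots,y_k]/(f)$ and $x\kk[w,x]$. So $P_K$ is the polynomial of $(0,k),\dots,(k-1,k),(1,2)$, which gives $b(K)=k+1$ and $G(K)=2k$. The ideal $x(y_1,\dots,y_k)$ has Gotzmann number two. By Proposition \ref{truncation},
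\[
I=x(y_1,\dots,y_k)+f\mm^k
\]
is Gotzmann. It has $s=k$ and $e=k+1$. In degree $2k$ we are forced to take $J=K$, and so the core is $K$.

For $s=1$ and $e=2$, take $\mm(x_1,x_2)(x_3,x_4)$ in four variables.
\end{example}

\subsection{Components of Large Dimension}

Unless $s$ is very large, a nontrivial core can only be caused by components of small dimension. Observe that, by Lemma \ref{peel} and Theorem \ref{coreReg}, a supernova has trivial core if and only if its defect is zero.

\begin{lemma}\label{lift}
Let $J$ be nonzero and saturated, and let $k\geq1$. If $\df J<\eta_k-1$, then $J^{[k+1]}$ is a supernova with trivial core.
\end{lemma}
\begin{proof}
By Lemma \ref{collision}, the pieces of $\cS(J)$ of dimension at least $k$ have distinct degrees. We show by induction on $k$ that this property implies $\df N=0$, where $N=J^{[k+1]}$. We may assume that $N\neq S$. If $k=1$, then $\cS(J)$ is exact, so $\df N\leq\df J=0$.

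Let $k\geq2$, and form $J'$ and $N'$ using the same general $h$. We claim that $N'=(J')^{[k]}$. The module $(N+(h))/(J+(h))$ is a quotient of $(N/J)/h(N/J)$, so its dimension is less than $k$. It therefore suffices to show that $S/(N+(h))$ has no associated prime of dimension $i$ for $1\leq i<k$.

Recall that $D^i(M)=\Ext_S^{n-i}(M,S)$ has dimension at most $i$, with equality if and only if $M$ has an associated prime of dimension $i$. For $M=S/N$ we have, ignoring shifts, an exact sequence
\[
0\to D^{i+1}(M)/hD^{i+1}(M)\to D^i(M/hM)\to(0:_{D^i(M)}h)\to0.
\]
The last module has finite length. The first has dimension less than $i$, because $\dim D^{i+1}(M)\leq i$. This proves the claim.

By induction $\df N'=0$, so Lemma \ref{peel} gives $H^1_\mm(M/hM)=H^1_\mm(S/N')=0$. Thus $h$ acts surjectively on $H^1_\mm(M)$. This module has finite length, since $N$ has no points, and hence is zero. It follows that $N+(h)=N'$. So $\cS(N)$ is the exact list $\cS(N')$ with its dimensions raised by one, and $\df N=0$ by Lemma \ref{sections}.
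\end{proof}

\begin{theorem}\label{loglog}
Let $I$ be a Gotzmann ideal with saturation number $s<\eta_k-1$. Then $I^{[k+1]}$ is a supernova with trivial core.
\end{theorem}
\begin{proof}
By Lemma \ref{satDefect}, $\df I^{\sat}\leq s$. Apply Lemma \ref{lift} to $I^{\sat}$.
\end{proof}

\begin{example}\label{sharpLog}
The threshold is optimal for every $k\geq1$. In $k+3$ variables, the core $K=(x_1,x_2)(x_3,x_4)$ has the polynomial of the list $(0,k+1),(1,k+1),(1,k)$. The moves used in Lemma \ref{collision} make this list exact, so $G(K)=\eta_k+1$. Thus $I=\mm^{\eta_k-1}K$ is Gotzmann. It has $s=\eta_k-1$, $e=\eta_k$, and $I^{[k+1]}=K$.
\end{example}

\section{Gotzmann Monomial Ideals}

From now on all ideals are monomial. We write $e$ for the largest exponent in a generator of $I$.

\subsection{Bounded Exponents}

Adding points has a simple description here. Let $N$ be nonzero and saturated, let $z$ be a variable, and let $w$ be a generator of $N:z^\infty$. The monomials of $N$ not of the form $wz^j$ span an ideal, which we say is obtained by \emph{deleting a ray}. The quotient of $N$ by this ideal is a shift of $\kk[z]$, so the new ideal is saturated and has one more point.

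Conversely, suppose that $J$ is obtained from $N$ by adding $p>0$ points. For some $z$, some generator $w$ of $N:z^\infty$ lies outside $J:z^\infty$, and deleting its ray leaves an ideal containing $J$. By induction, adding $p$ points is the same as deleting $p$ rays in succession.

A \emph{cone} is the set of monomials in $u\kk[Z]$, for a monomial $u$ and a set $Z$ of variables. If $Z\neq\varnothing$, its piece is $(\deg u,|Z|)$. The first part of the next lemma is due to Dub\'e \cite{Du}.

\begin{lemma}\label{cones}
Let $J$ be a monomial ideal.
\begin{itemize}
\item[(i)] The monomials outside $J$ can be partitioned into finitely many cones whose pieces form a standard list.
\item[(ii)] Let $v\in J$ be a monomial and $Z\neq\varnothing$. Suppose that $(v/y)\kk[Z]\cap J=0$ for each variable $y$ dividing $v$. Then $\cE(J)$ has at least $\deg v$ pieces of dimension at least $|Z|$.
\item[(iii)] If $J$ has no points, it is an intersection of at most $b(J)$ ideals generated by powers of variables, with exponents at most $b(J)$.
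\end{itemize}
\end{lemma}
\begin{proof}
(i) This is clear if $J$ is prime or $S/J$ has finite length. Otherwise choose a variable $x\notin J$ in a minimal prime of maximal dimension. By Noetherian induction there are partitions for $J+(x)$ and $J:x$. Take the first together with $x$ times the second. The list is standard as in Lemma \ref{cut}.

(ii) Let $\zeta$ be a high power of the product of the variables in $Z$. There are $\deg v$ monomials $\zeta v/y^j$ with $j\geq1$ and $y^j$ dividing $v$. They lie outside $J$, in cones $u\kk[Y]$ with $Y\supseteq Z$. If one cone contained $\zeta v/y^j$ and another of them, then $y\in Y$, and the cone would contain $\zeta v\in J$. So the cones are distinct, and Lemma \ref{moves} applies.

(iii) To a cone $u\kk[Y]$ attach the ideal $(y^{1+\deg_yu}:y\notin Y)$. The monomials outside it are the divisors of members of the cone, so $J$ is the intersection of these ideals. Those with $|Y|\leq1$ may be omitted, as $J$ has no points. At most $b(J)$ cones remain by Lemma \ref{moves}, and standardness gives $\deg u<b(J)$ for each.
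\end{proof}

\begin{lemma}\label{expDefect}
In the setting of Notation \ref{step}, every monomial in $I^{\sat}\smallsetminus J^-$ has degree at least $d-e$. Moreover, some generator of $J$ outside $J^-$ has degree at least $G(J)-e+1$. In particular, $\df J\leq e-1$.
\end{lemma}
\begin{proof}
Call a variable $z$ \emph{free} for a monomial $v$ if $v\kk[z]\cap J^-=0$. Since $J^-$ is saturated, each $v\notin J^-$ has a free variable. Suppose that $z$ is free for $v\in I^{\sat}$, and write $v=wz^a$ with $w$ prime to $z$. Then $wz^j\in I$ for large $j$, and hence $wz^e\in I$. As $wz^e\notin J^-$, its degree is at least $d$. So
\[
\deg v\geq d-e+a.
\]
This proves the first claim. It also proves the second if some generator of $J$ outside $J^-$ is divisible by one of its free variables.

Assume that none is. It now suffices to show that $G(J)\leq d-1$. If $J^-=0$, every variable is free, so $J=S$ and we are done. Otherwise we show that $G(J)\leq G(J^-)$.

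Let $v_1,\dots,v_m$ be the generators of $J$ outside $J^-$, and put $Q^{(i)}=(J^-+(v_1,\dots,v_{i-1})):v_i$. The list
\[
\cE(J)\ \cup\ \bigcup_i\cE(Q^{(i)})[\deg v_i]
\]
has polynomial $P_{J^-}$. By Lemma \ref{moves}, it is enough to prove that it is standard. For this we need $\cE(J)$ to have at least $\deg v_i$ pieces of dimension at least $k$ whenever $k=\dim S/Q^{(i)}\geq1$.

Choose a set $Z$ of $k$ variables with $\kk[Z]\cap Q^{(i)}=0$. Then $v_i\kk[Z]\cap J^-=0$. Suppose that a generator of $J$ divides a monomial of $v_i\kk[Z]$. Every variable of $Z$ is free for that generator, so none of them divides it, and it must equal $v_i$. In particular $v_i$ involves no variable of $Z$, and $(v_i/y)\kk[Z]\cap J=0$ for each $y$ dividing $v_i$. Lemma \ref{cones}(ii) finishes the proof.
\end{proof}

\begin{theorem}\label{classifyMonomial}
Let $I$ be a monomial ideal with largest exponent $e$. Then $I$ is Gotzmann if and only if, for every degree $d$ of a generator, $I_d=J_d$ for an ideal $J$ obtained by deleting $p$ rays from a monomial supernova of weight $\omega$ with core $K$, where
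\[
\omega+G(K)+p\leq d,\qquad b(K)\leq e,\qquad p\leq2e.
\]
If $I$ is Gotzmann and $e<\eta_k$, then $I^{[k+1]}$ is a monomial supernova with trivial core.
\end{theorem}
\begin{proof}
Everything except the bound on $p$ follows as in Theorems \ref{classify} and \ref{loglog}, with Lemma \ref{expDefect} in place of Lemma \ref{satDefect}.

Use Notation \ref{step}, put $N=J^{[2]}$, and induct on $d$. If $\dim N/J^-\leq1$, then $J^-\neq0$ and $N=(J^-)^{[2]}$. In this case $p$ is at most the number of rays deleted in the preceding degree of a generator.

Otherwise there are a generator $v$ of $N$ and distinct variables $y,z$ with $v\kk[y,z]\cap J^-=0$. Put $a=d-\deg v$. Then $a\geq G(J)-G(N)=p$. By Lemma \ref{points}, one of the $a+1$ monomials of degree $d$ in $v\kk[y,z]$ lies in $J_d=I_d$. It is not in $J^-$, so it is a generator of $I$. Hence $p\leq a\leq2e$.
\end{proof}

By Lemma \ref{cones}(iii), each core above is an intersection of at most $e$ irreducible monomial ideals with exponents at most $e$. Example \ref{sharpCore} attains $b(K)=e$ for every $e\geq2$, and Example \ref{sharpLog} shows that the condition $e<\eta_k$ cannot be relaxed. Since $\df K\leq e-1$, Proposition \ref{smallCores} settles the first case after the squarefree one.

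\begin{corollary}\label{cubefree}
Let $I$ be a monomial ideal with no generator divisible by the cube of a variable. Then $I$ is Gotzmann if and only if, for every degree $d$ of a generator, $I_d$ is the degree $d$ part of an ideal obtained by deleting $p\leq4$ rays from a monomial supernova of weight $\omega$, where either
\begin{itemize}
\item[(i)] the core is trivial and $\omega+p\leq d$, or
\item[(ii)] the core is $(y_{r+1},y_{r+2})(y_{r+3},\dots,y_n)$ with $r\leq n-4$, and $\omega+p+3\leq d$.
\end{itemize}
\end{corollary}

\subsection{The Shape of the Generators}

To reach the form \eqref{shape}, we show that generators of high degree with a small common factor force a large Gotzmann number. The induction passes through ideals which are not saturated, so we put
\[
\tG(J)=G(J)+|J^{\sat}/J|.
\]

Let $u$ be a generator of $J$, and let $w\in J^{\sat}$ divide $u$. A \emph{chain} from $w$ to $u$ consists of the monomials met on the way from $w$ to $u$ when we multiply by one variable at a time, with $u$ itself excluded. It has $\deg u-\deg w$ members, all in $J^{\sat}\smallsetminus J$. Taking $w$ to be a generator of $J^{\sat}$ and using Theorem \ref{classical}(i), we obtain
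\begin{equation}\label{oneGen}
\tG(J)\geq\deg u.
\end{equation}

\begin{lemma}\label{twoGens}
Let $U$ be a set of at least two generators of a monomial ideal $J$, let $g=\gcd U$, and let $u\in U$. Then there is $u'\in U\smallsetminus\{u\}$ with
\[
\tG(J)\geq\deg u+\deg u'-\deg g-1.
\]
\end{lemma}
\begin{proof}
By Noetherian induction, we may assume the lemma for all monomial ideals strictly containing $J$.

\emph{Suppose that $J$ is not saturated.} Choose a generator $\bar u$ of $J^{\sat}$ dividing $u$. For every other $v\in U$ choose a generator $\bar v$ of $J^{\sat}$ dividing $v$, taking $\bar v=\bar u$ whenever $\bar u$ divides $v$. The greatest common divisor of the chosen generators divides $g$.

If they are not all equal, the lemma for $J^{\sat}$ gives $u'\in U$, not divisible by $\bar u$, with
\[
G(J)\geq\deg\bar u+\deg\bar u'-\deg g-1.
\]
Chains from $\bar u$ to $u$ and from $\bar u'$ to $u'$ are disjoint. Adding their lengths gives the claim.

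If they are all equal, then $\bar u$ divides $g$. Choose a variable $y$ dividing $u/g$, and $u'\in U$ not divisible by $gy$. Chains from $\bar u$ to $u'$ and from $gy$ to $u$ are disjoint. Adding their lengths to $G(J)\geq\deg\bar u$ gives the claim.

\emph{Suppose that $J$ is saturated.} If $U$ contains a variable, choose $u'$ so that $u$ or $u'$ is a variable and apply \eqref{oneGen}. Otherwise $J$ is not prime, and there is a variable $x\notin J$ in a minimal prime of maximal dimension. Both $A=J+(x)$ and $B=J:x$ strictly contain $J$, and $B$ is saturated. We have $G(A)\geq1$ and, by Lemma \ref{cut}, $G(J)\geq G(A)+G(B)$.

Let $\Lambda$ be the set of monomials in $A^{\sat}\smallsetminus A$, and put $C=(B+(\Lambda))^{\sat}$. Each $w\in\Lambda$ is prime to $x$, and $wz^j\in J$ for all variables $z\neq x$ and large $j$. Since $J$ is saturated, no monomial $wx^j$ lies in $J$, and so none lies in $B$. Therefore $C/B$ has a constant Hilbert polynomial, which is at least $|\Lambda|$. By Lemma \ref{points}, $G(B)\geq G(C)+|\Lambda|$, and so
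\begin{equation}\label{split}
G(J)\geq\tG(A)+G(C).
\end{equation}

If $x$ divides no member of $U$, then $U$ consists of generators of $A$. The lemma for $A$ and \eqref{split} give the claim. If $x$ divides every member, then $U/x$ consists of generators of $B$. The lemma for $B$ and the inequality $G(J)\geq G(B)+1$ give the claim.

In the remaining case, choose $u'$ so that $x$ divides exactly one of $u$ and $u'$. Call that one $v$ and the other $v'$. Then $\tG(A)\geq\deg v'$ by \eqref{oneGen}. We will show that $v/x$ is a generator of $C$. This gives $G(C)\geq\deg v-1$, and \eqref{split} completes the proof.

Suppose instead that $v/(xy)\in C$ for a variable $y$ dividing $v/x$. Since $v/y\notin J$, there is a variable $z$ with $(v/y)\kk[z]\cap J=0$. For large $j$, the monomial $z^jv/(xy)$ lies in $B+(\Lambda)$ but not in $B$, so it is divisible by some $w\in\Lambda$. If $z\neq x$, then $wz^i\in J$ for large $i$, contrary to the choice of $z$. If $z=x$, then $w$ divides $v/x$. A power of each variable then multiplies $v/x$ into $J$, so $v/x\in J$. This is impossible, as $v$ is a generator.
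\end{proof}

\begin{theorem}\label{nested}
Let $I$ be a Gotzmann monomial ideal with saturation number $s$ and largest exponent $e$, and let $d_1<\dots<d_q$ be the degrees of its generators. Then there are monomials $m_j$ and sets of monomials $W_j$ such that the generators of degree $d_j$ form the set $m_1\cdots m_jW_j$, so that
\[
I=m_1(W_1)+m_1m_2(W_2)+\dots+m_1\cdots m_q(W_q),
\]
and the members of each $W_j$ have degree at most $\min\{2s+1,2e\}$.
\end{theorem}
\begin{proof}
Let $g_j$ be the greatest common divisor of the generators of $I$ of degree at least $d_j$, and put $g_0=1$. Then $m_j=g_j/g_{j-1}$ is a monomial. It remains to show that $\deg g_j\geq d_j-\min\{2s+1,2e\}$.

Take $J^-$ as in Notation \ref{step} with $d=d_j$, and let $U$ be the set of generators of $I^{\sat}$ outside $J^-$. Every generator of $I$ of degree at least $d$ lies outside $J^-$, and so is divisible by a member of $U$. Hence $\gcd U$ divides $g_j$.

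By Lemmas \ref{satDefect} and \ref{expDefect}, every member of $U$ has degree at least $d-\min\{s,e\}$. This suffices if $|U|=1$. The same lemmas, applied in degree $d_q$, give $u\in U$ with $\deg u\geq G(I^{\sat})-\min\{s,e-1\}$. If $|U|\geq2$, Lemma \ref{twoGens} now gives $u'\in U$ with
\begin{align*}
\deg\gcd U&\geq\deg u'+\deg u-G(I^{\sat})-1\\
&\geq d-\min\{s,e\}-\min\{s,e-1\}-1\\
&=d-\min\{2s+1,2e\}.\qedhere
\end{align*}
\end{proof}

If $I\neq\mm$ is squarefree, then $s=0$. So each $W_j$ is a set of variables, except that $W_q$ may be $\{1\}$, in which case we transfer a variable from $m_q$ to $W_q$. The supports are disjoint because the generators are squarefree and minimal. This recovers the list of \cite{HM}.

\begin{example}
The bound $2s+1$ is optimal for every $s\geq0$, and $2e$ is optimal for every $e\geq2$. If $I$ has two coprime generators of degree $d$, then any expression \eqref{shape} needs a monomial of degree $d$ in some $W_j$. So it is enough to exhibit such generators. For $s=0$, take $(x_1,x_2)$ in three variables.

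In $\kk[w,x,z,y_1,\dots,y_k]$, put $f=y_1\cdots y_k$ and, for $a\geq1$,
\[
L=z(z,y_1,\dots,y_k),\qquad L(a)=L+(zx^a),\qquad J(a)=L(a)+(f).
\]
These ideals are saturated, since $w$ does not occur in their generators. The ideal $L$ is a supernova with Gotzmann number $2$. The ideals $L(a)$ and $J(a)$ arise from $(z)$ and $(z,f)$ by deleting the rays $zx^i\kk[w]$ with $0\leq i<a$, so their Gotzmann numbers are $a+1$ and $a+k$. Proposition \ref{truncation} shows that both ideals below are Gotzmann.

For $s\geq1$, take $k=s+1$ and $I=L+\mm^sJ(s)$. Its saturation number is $s$, and $zx^sw^s$ and $fy_1^s$ are coprime generators of degree $2s+1$.

For $e\geq2$, take $k=e+1$ and $I=L(e)+J(e-1)_{\geq2e}$. Its generators of degree $2e$ are $zx^{e-1}w^e$ and the products of $f$ with the monomials of degree $e-1$ prime to $z$. So the largest exponent is $e$, and $zx^{e-1}w^e$ and $fy_1^{e-1}$ are coprime generators of degree $2e$.
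\end{example}

\end{document}
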